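# The approximability of Connected Maximum Cut

Claude

*Autonomous unpublished manuscript*

## Abstract

Connected Maximum Cut asks for a connected vertex set whose boundary has maximum weight. The best known approximation ratio in general graphs was O(log n), with or without weights. For unweighted and {0,1}-weighted graphs we give a deterministic O(log log n / log log log n)-approximation. We prove that this is optimal up to a constant factor unless NP ⊆ DTIME(n^{O(log n)}). For arbitrary nonnegative weights we give a deterministic O(√log n)-approximation, and prove that the exponent 1/2 is optimal unless NP has quasi-polynomial algorithms.

## 1. Introduction

Let G = (V,E) be a simple undirected graph on n vertices with nonnegative edge weights. Write cut(S) for the total weight of the edges with exactly one end in S. *Connected Maximum Cut* (CMC) asks to maximize cut(S) subject to G[S] being connected. A ρ-approximation is a polynomial-time algorithm that achieves at least OPT/ρ. Logarithms are in base 2.

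**Previous results.** Hajiaghayi, Kortsarz, MacDavid, Purohit and Sarpatwar [1] proved ratio O(log n) for weights in {0,1} and O(log² n) for general weights. Gandhi, Hajiaghayi, Kortsarz, Purohit and Sarpatwar [2] improved the latter to O(log n). They did so through an O(log n)-approximation for *Max Leaf Tree*: given vertex weights, find a subtree, not necessarily spanning, whose leaves have maximum weight. To my knowledge these are the best ratios known in general graphs. Better ones are known for bounded genus [1] and bounded treewidth [1,4].

CMC is NP-hard on planar graphs [1], and on planar bipartite and split graphs [3]. The weighted problem contains Max-Cut, by adding a universal vertex with edges of weight zero. Duarte et al. [3] ruled out constant ratios for the different problem in which both sides must be connected. I know of no earlier superconstant hardness for CMC.

**New results.**

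**Theorem 1.** CMC with weights in {0,1} has a deterministic O(log log n / log log log n)-approximation.

**Theorem 2.** Unweighted CMC has no constant-factor approximation unless P = NP. Moreover, for some constant c > 0, it has no (c log log n / log log log n)-approximation unless NP ⊆ DTIME(n^{O(log n)}).

**Theorem 3.** Weighted CMC and undirected Max Leaf Tree have deterministic O(√log n)-approximations.

**Theorem 4.** For every ε > 0, neither weighted CMC nor undirected Max Leaf Tree has a (log n)^{1/2−ε}-approximation unless NP ⊆ DTIME(2^{polylog n}).

The lower bounds also hold for randomized algorithms, with the corresponding bounded-error classes.

Earlier algorithms keep one of O(log n) scales and discard the others. We use k scales at once, deleting vertices of each scale at rate p. After preprocessing, no single candidate for deletion separates another from the root. The probability of being disconnected then grows by only p² per scale, so p can be of order 1/√k. For {0,1} weights, a large weight forces a large degree, which allows much coarser scales. The lower bounds exploit the same trade-off between deleting vertices and disconnecting what lies behind them.

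## 2. Visible sets

We may assume that G is connected. Fix a root r; the algorithms try every r. For CMC, let w(v) be the total weight of the edges at v. Apart from Lemma 1, Sections 2 and 3 apply to arbitrary nonnegative vertex weights w.

A set X ⊆ V∖{r} is **visible** if every x ∈ X is joined to r by a path that meets X only in x. Equivalently, every x ∈ X has a neighbor in the component of r in G−X. Subsets of visible sets are visible. Let ν_r be the maximum weight of a visible set.

Lemmas 1 and 2 are essentially from [1,2]. We include the proofs.

**Lemma 1.** OPT ≤ max_r ν_r. From a visible set X one can compute a connected set S with cut(S) ≥ w(X)/4.

*Proof.* If S is connected and r ∈ S, the neighbors of S outside S form a visible set of weight at least cut(S).

Conversely, take the component of r in G−X and add each vertex of X independently with probability 1/2. The result is connected. The edges meeting X have total weight at least w(X)/2, and each is cut with probability 1/2. Conditional expectations make the choice deterministic. ∎

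For U ⊆ V with r ∈ U, the **torso** G⟨U⟩ has vertex set U. Two vertices are adjacent in it if G has a path between them with no interior vertex in U. For R ⊆ U, two vertices of U∖R are connected in G−R exactly when they are connected in G⟨U⟩−R. A subset of U∖{r} is visible in G exactly when it is visible in G⟨U⟩. In particular, the non-root leaves of a spanning tree of G⟨U⟩ are visible.

The degree sum formula shows that a tree containing r has exactly

deg(r) + Σ_{v≠r} max(deg(v)−2, 0)  (1)

non-root leaves. Hence enlarging a tree never decreases this number.

**Lemma 2.** Given P ⊆ V∖{r}, one can find a visible subset of P whose cardinality is at least a quarter of the maximum.

*Proof.* Assume P is nonempty, and let Y ⊆ P be visible. Then Y consists of non-root leaves of a subtree of G⟨P∪{r}⟩ containing r. By (1), this torso has a spanning tree with at least |Y| leaves. The deterministic 2-approximation for the maximum-leaf spanning tree [5] finds one with at least max(2, |Y|/2) leaves. At least half of them differ from r. ∎

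For distinct u,v ∈ V∖{r}, say that u **shields** v if every r–v path contains u. Let Sh(u) be the set of vertices that u shields. An **antichain** is a subset of V∖{r} in which no vertex shields another. Visible sets are antichains.

For distinct members u,u′ of an antichain, Sh(u) and Sh(u′) are disjoint. Indeed, suppose both shield v, with u before u′ on some r–v path. An r–u′ path avoiding u, followed by the rest of that path, would reach v while avoiding u.

A **layered set with k layers** is an antichain partitioned into visible sets X_1,…,X_k, such that the weights in X_j lie in [ω_j, 2ω_j) for numbers ω_j > 0 with ω_{j+1} ≤ ω_j/64. The union need not be visible. Subsets of layered sets are layered.

**Lemma 3.** One can compute a layered set A with O(log n) layers and w(A) ≥ ν_r/288.

*Proof.* Let w_max be the largest weight in V∖{r}, which we may assume is positive. Single vertices are visible, so ignoring vertices of weight below w_max/(2n) loses at most half of ν_r. Divide the other vertices into O(log n) weight classes [2^i, 2^{i+1}). For some residue of i modulo 6, the classes with that residue contain a visible set O with w(O) ≥ ν_r/12. We try all six residues.

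We use an eviction rule similar to the one for streaming weighted matching [6]. Start with A empty and process the classes from light to heavy. A vertex v of the current class is *eligible* if w(A ∩ Sh(v)) ≤ w(v)/4. Apply Lemma 2 to the eligible vertices and insert the resulting set into A. Evict every old member that shields, or is shielded by, a new member. The set A remains layered.

Let I be the set of all vertices ever inserted. An inserted vertex v shields old members of total weight at most w(v)/4. It is shielded by at most one old member, whose weight is also at most w(v)/4. So at the end w(A) ≥ w(I)/2.

By Lemma 2, the eligible vertices of O have total weight at most 8w(I). Each ineligible v ∈ O satisfies w(v) < 4w(I ∩ Sh(v)). These sets Sh(v) are disjoint, so the ineligible vertices weigh at most 4w(I). Thus w(O) ≤ 12w(I) ≤ 24w(A). ∎

## 3. Merging k layers at a cost of √k

Let X be an antichain partitioned into sets X_1,…,X_k, which need not be visible. Put

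U_j = {r} ∪ X_1 ∪ … ∪ X_j,  s_j = |X_1| + … + |X_{j−1}|,

and let m_j ≥ 0 be an upper bound on the weights in X_j. For x ∈ X_j, let N(x) be the set of vertices of U_{j−1} joined to x by a path with no interior vertex in U_{j−1}. This set is nonempty because G is connected.

**Lemma 4.** Suppose we are given an *anchor* α(x) ∈ N(x) for each x ∈ X, numbers γ_1,…,γ_k, and a polynomial-time rule with the following property.

> Given j and R ⊆ U_{j−1}∖{r}, let C be the component of r in G⟨U_j⟩−R, and let Z = {x ∈ X_j : α(x) ∈ C}. The rule returns a spanning tree of C whose leaves in X_j weigh at least w(Z)/2 − γ_j.

Put p = 1/⌈3√k⌉. Then one can find, deterministically and in polynomial time, a visible set of weight at least

p · ( w(X)/4 − Σ_j (γ_j + m_j s_j) ).

*Proof.* **The process.** We use one bit ξ_x for each x ∈ X. Start with R_0 = ∅. Given a visible set R_{j−1} ⊆ U_{j−1}, stage j does the following.

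1. Let C_j be the component of r in G⟨U_j⟩−R_{j−1}. Obtain a spanning tree T_j of C_j from the rule.
2. For each vertex of R_{j−1}, mark one of its torso neighbors in C_j. One exists by visibility.
3. Let Y_j be the set of unmarked leaves of T_j in X_j. Put R_j = R_{j−1} ∪ {y ∈ Y_j : ξ_y = 1}.

Deleting non-root leaves from T_j leaves a tree that is adjacent to every deleted leaf. This tree contains all marked vertices. Hence R_j is visible and C_j∖R_j is connected in the torso.

Call x ∈ X_j *lost* if x ∉ C_j, and *closed* if it is lost or lies in R_j. The root is not closed. By the preceding paragraph and induction on j:

(∗) A vertex of U_j lies in the component of r in G−R_j if and only if it is not closed.

**Bounding the losses.** We define polynomials Λ_x and K_x in the bits. For every 0/1 assignment, they will be upper bounds on the indicators of "x is lost" and "x is closed", respectively. Put K_r = 0 and K_x = Λ_x + ξ_x for x ∈ X. The bound for K_x follows from the bound for Λ_x.

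Let x ∈ X_j. If r ∈ N(x), then x is never lost, and we put Λ_x = 0. This covers j = 1.

Otherwise |N(x)| ≥ 2. Indeed, every x–r path meets N(x), so a sole member of N(x) would shield x. Fix distinct a,b ∈ N(x), with the layer of a no later than that of b, and put

Λ_x = (1−ξ_b) Λ_b + ξ_b K_a.  (2)

This is nonnegative. If x is lost, then a and b are both closed, by (∗). When ξ_b = 1, we get Λ_x = K_a ≥ 1. When ξ_b = 0, the closed vertex b must be lost, so Λ_x = Λ_b ≥ 1. This proves the required upper bound.

By induction, Λ_x involves only bits from layers before that of x. So ξ_b occurs in neither Λ_b nor K_a, and all these polynomials are multilinear.

Now let the bits be independent, each equal to 1 with probability p. We claim that E Λ_x ≤ (j−1)p² for x ∈ X_j. In case (2), put q = (j−2)p². Induction gives

E Λ_x ≤ (1−p)q + p(q+p) = q + p²,

as claimed. Therefore E K_x ≤ kp² + p < 1/2 for every x.

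Define

Φ_j = ½ Σ_{x∈X_j} w(x)(1 − K_{α(x)}) − γ_j − m_j s_j.

At most s_j vertices are marked in stage j. So the rule and (∗) give w(Y_j) ≥ Φ_j for every assignment. Also E Φ_j ≥ w(X_j)/4 − γ_j − m_j s_j.

**Fixing the bits.** Fix the bits one at a time, layer by layer. The set Y_j is known when layer j begins. Within that layer, choose each bit so that the conditional expectation of

w(R_j) + p Σ_{i>j} Φ_i

does not decrease. At the start of the layer, this expectation equals

w(R_{j−1}) + p·w(Y_j) + p Σ_{i>j} E[Φ_i | fixed bits].

Since w(Y_j) ≥ Φ_j, it is at least the value at the end of the previous layer, or at least p Σ_i E Φ_i when j = 1. Hence w(R_k) ≥ p Σ_j E Φ_j.

By multilinearity, the conditional expectations are obtained by substituting p for each unfixed bit and evaluating (2) recursively. The polynomials Λ_x and K_x have integer coefficients and degree at most k, and their values lie in [0,k]. So all numbers have polynomial length. ∎

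We apply Lemma 4 in two ways.

**Lemma 5.** From a layered set X with k layers one can compute a visible set of weight at least w(X)/(32√k).

*Proof.* For x ∈ X_j, take an r–x path that meets X_j only in x. Let α(x) be its last vertex in U_{j−1}. Then α(x)x is an edge of G⟨U_j⟩.

The edges α(x)x for x ∈ Z form disjoint stars in C. The rule extends them to a spanning tree of C. By (1), this tree has at least |Z| − 2s_j non-root leaves, so at least |Z| − 3s_j leaves lie in X_j. They weigh at least w(Z)/2 − 3ω_j s_j.

Take γ_j = 3ω_j s_j and m_j = 2ω_j. The total error in Lemma 4 is

5 Σ_j ω_j s_j = 5 Σ_i |X_i| Σ_{j>i} ω_j ≤ 5w(X)/63 ≤ w(X)/8.

Finally, p ≥ 1/(4√k). ∎

**Lemma 6.** Let X = X_1 ∪ … ∪ X_k be a partitioned antichain as above. Suppose we are given sets H_j ⊆ V∖(X∪{r}) such that every vertex of X_j has a neighbor in H_j. Then one can compute a visible set of weight at least

( w(X)/4 − 3 Σ_j m_j(|H_j| + s_j) ) / ⌈3√k⌉.

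*Proof.* Choose the anchors arbitrarily, and note that Z ⊆ X_j ∩ C. Assign each vertex of X_j ∩ C to a neighbor in H_j. Vertices assigned to the same neighbor form a clique of G⟨U_j⟩. Span each such clique by a star.

Together with the vertices of C ∩ U_{j−1}, these stars form a spanning forest of C with at most |H_j| + s_j + 1 components. Complete it to a spanning tree by adding at most |H_j| + s_j edges. Every vertex of X_j ∩ C is a leaf, except possibly the star centers and the ends of the added edges. So Lemma 4 applies with γ_j = m_j(3|H_j| + 2s_j). ∎

**Proof of Theorem 3.** Lemmas 3 and 5 give a visible set of weight Ω(ν_r/√log n). For CMC, apply Lemma 1.

For Max Leaf Tree, every visible set is contained in the leaf set of an easily constructed subtree. Conversely, the leaves of a subtree are visible from any of its internal vertices. Subtrees with at most two vertices can be enumerated. ∎

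## 4. Weights in {0,1}: proof of Theorem 1

Call u a *1-neighbor* of v if uv is an edge of weight 1. Since G is simple, w(v) < n is the number of 1-neighbors of v. We may assume that n exceeds a large absolute constant, since otherwise Theorem 3 suffices. Put

λ = ⌈log log n⌉,  ℓ = 2^λ,  t = ⌈√λ⌉.

Compute A by Lemma 3 and put W = w(A). By Lemmas 1 and 3, it suffices to find a visible set of weight Ω(W log λ / λ).

For u ∈ V, let d(u) be the number of 1-neighbors of u in A. Then d(u) ≤ w(u) and Σ_u d(u) = W. Call v ∈ A

- *light* if w(v) < ℓ^t;
- *balanced* if it is not light and at least half of its 1-neighbors u satisfy d(u) ≥ w(v)^{2/t};
- *unbalanced* otherwise.

One of the three types has total weight at least W/3.

### Light vertices

Their weights lie in [1, 2^{tλ}), so they occupy O(tλ) layers. Lemma 5 gives a visible set of weight Ω(W/√(tλ)) = Ω(W/λ^{3/4}), which is more than enough.

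### Balanced vertices

Put e_0 = tλ, e_{i+1} = e_i + ⌊e_i/t⌋ and D_i = 2^{e_i}. Then

ℓ ≤ D_{i+1}/D_i ≤ D_i^{1/t}.  (3)

*Band i* consists of the balanced vertices with weight in [D_i, D_{i+1}). Since e_{i+1} ≥ (1 + 1/(2t))e_i, there are at most κ = O(tλ) nonempty bands. Keep the nonempty bands of one parity, of total weight at least W/6.

For each kept band i, let B_i = {u ≠ r : d(u) ≥ D_i^{2/t}}. Then |B_i| ≤ W/D_i^{2/t}, and each vertex of band i has at least D_i/2 − 1 neighbors in B_i. Form H_i by including each member of B_i with probability 2/D_i, all choices being independent. By (3),

E[ D_{i+1}|H_i| ] ≤ 2W/D_i^{1/t} ≤ 2W/ℓ.

Retain a vertex of a kept band i if it has a neighbor in H_i and lies in none of the sampled sets. It fails with probability at most exp(−1 + 2/D_0) + 2κ/D_0 ≤ 1/2. So the set X of retained vertices satisfies

E[ w(X)/4 − 3 Σ_i D_{i+1}|H_i| ] ≥ W/48 − 6κW/ℓ.  (4)

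For each vertex, the two retention conditions depend on disjoint sets of choices, and each has a probability given by a product formula. Conditional expectations therefore find, deterministically, an outcome that attains the bound (4).

Apply Lemma 6 to X, using the kept bands in decreasing order as layers. For band i, use the set H_i and the weight bound D_{i+1}. Only one parity was kept, so by (3) every vertex in an earlier layer weighs at least ℓD_{i+1}. Hence m_j s_j ≤ W/ℓ for each layer j. Since κ = o(ℓ), we obtain a visible set of weight at least

(W/48 − 9κW/ℓ)/⌈3√κ⌉ = Ω(W/λ^{3/4}).

### Unbalanced vertices

There are at least W/6 ordered pairs (v,u) in which v is unbalanced, u is a 1-neighbor of v, and d(u) < w(v)^{2/t}. Say that a number D *catches* such a pair if d(u) ≤ D and w(v) ≥ ℓD.

Since √w(v) ≥ ℓ, the number D = 2^{2^i} catches (v,u) whenever

(2/t) log w(v) ≤ 2^i ≤ ½ log w(v).

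At least ⌊log(t/4)⌋ integers i satisfy this, and all of them lie in {0,…,λ}. By averaging, one of these λ+1 values of D catches Ω(W log λ / λ) pairs. Fix it, and put

J = {v ∈ A : w(v) ≥ ℓD},  P = {u : d(u) ≤ D and u has a neighbor in J}.

Then 1 ≤ |J| ≤ W/(ℓD), and Σ_{u∈P} d(u) is at least the number of caught pairs.

In the torso on {r} ∪ J ∪ P, attach each vertex of P∖(J∪{r}) to one neighbor in J. This gives a spanning forest with |J|+1 components. Complete it to a spanning tree by adding |J| edges. Let Y be the set of its non-root leaves in P. Then Y is visible and |P∖Y| ≤ 3|J| + 1 ≤ 4|J|. Therefore

w(Y) ≥ Σ_{u∈P} d(u) − 4|J|D ≥ Ω(W log λ / λ) − 4W/ℓ = Ω(W log λ / λ).

This proves Theorem 1. ∎

## 5. A common framework for the lower bounds

A **test system** Γ consists of a set Ω of N points and a list of M ≥ 1 nonempty subsets of Ω, called tests. Tests may repeat. For Z ⊆ Ω, let μ(Z) = |Z|/N, and let φ(Z) be the fraction of tests contained in Z.

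For a concave nondecreasing function ψ: [0,1] → [0,∞), call Γ **ψ-sound** if μ(Z) ≤ ψ(φ(Z)) for every Z. By Jensen's inequality, a disjoint union of copies of a ψ-sound system is ψ-sound.

The **frame** of Γ of depth L is the following graph. Take a complete M-ary tree with levels 0,…,L−1, and index the children of each node by the tests. Each node g has a *hub* h_g and a copy Ω_g of Ω. Join h_g to every vertex of Ω_g. Join the hub of each child of g to the copy in Ω_g of the test indexing that child. The root of the frame is the top hub.

Let S be a connected set containing the root. Call g *active* if h_g ∈ S. Every path from the root to a vertex of g or its descendants contains h_g. So S misses inactive nodes and their descendants. Define

score(S) = (1/L) Σ_{j=0}^{L−1} M^{−j} Σ_{g active at level j} μ(Ω_g∖S).

**Lemma 7.**

(a) For every Z ⊆ Ω there is a connected set S containing the root such that at least a 1 − Lφ(Z) fraction of each level is active, and Ω_g∖S is the copy of Z at every active g.

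(b) If Γ is ψ-sound, then every connected set S containing the root has score(S) ≤ ψ(1/L).

*Proof.* (a) Activate the top node. At each active node, put the hub and the copy of Ω∖Z into S, and activate the children whose tests are not contained in Z. The active fraction of level j is (1−φ(Z))^j.

(b) Let a_j be the active fraction of level j, with a_L = 0. Let y_j = M^{−j} Σ φ(Ω_g∖S), summed over the active nodes g of level j. A child of g whose test is contained in Ω_g∖S is inactive. Hence y_j ≤ a_j − a_{j+1}, and Σ_j y_j ≤ 1.

Choose a uniform level, and then a uniform node g on it. Let Z be Ω_g∖S if g is active, and empty otherwise. Then

score(S) = E μ(Z) ≤ ψ(E φ(Z)) ≤ ψ(1/L). ∎

**Lemma 8.** In a connected graph, any nonempty connected set can be extended to a connected set containing a prescribed root, while its cut decreases by at most the maximum weighted degree.

*Proof.* Add a shortest path from the root to the set. Only the last added vertex has neighbors in the original set. ∎

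## 6. Unweighted hardness: proof of Theorem 2

### 6.1 The test system

We use the standard hardness of Label Cover. It follows from the PCP theorem [7] and parallel repetition [8], applied to the regular formulas of [9].

> Given σ ∈ (0,1/2) and a 3SAT formula of size m, one can construct in time m^{O(log(1/σ))} a biregular bipartite graph with sides 𝒜 and ℬ, label sets Σ_𝒜 and Σ_ℬ of size σ^{−O(1)}, and a map π_{ab}: Σ_ℬ → Σ_𝒜 for each edge ab. A labeling c satisfies ab if π_{ab}(c(b)) = c(a). If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a σ fraction.

The next lemma uses a four-query long-code test and its Fourier analysis, following Håstad [10]. Holmerin [11] used such tests for independent sets in hypergraphs.

**Lemma 9.** Let 1/η ≥ 2 be an integer. From a 3SAT formula of size m one can construct, in time m^{O(log(1/η))} · 2^{η^{−O(1)}}, a test system with tests of size at most 4 such that:

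- if the formula is satisfiable, some Z has μ(Z) = 1/2 and φ(Z) ≤ 2η;
- otherwise, the system is ψ-sound for ψ(y) = (y+η)^{1/4}.

*Proof.* Take σ = η² and Ω = ℬ × {±1}^{Σ_ℬ}. Choose a uniform a ∈ 𝒜 and two independent uniform neighbors b,b′. Choose uniform vectors x ∈ {±1}^{Σ_𝒜} and y,y′ ∈ {±1}^{Σ_ℬ}. Choose z,z′ ∈ {±1}^{Σ_ℬ}, with each coordinate independently equal to −1 with probability η. With coordinatewise products, the test consists of

(b, y), (b, y·z·(x∘π_{ab})), (b′, y′), (b′, −y′·z′·(x∘π_{ab′})).

Repeating tests realizes this distribution as a uniform list within the stated time.

Suppose c satisfies all edges, and let Z = {(b,y) : y(c(b)) = 1}. Then μ(Z) = 1/2. The product of the four relevant coordinates in a test is −z(c(b))z′(c(b′)). It equals −1 with probability at least 1−2η, and in that case the test is not contained in Z.

Now suppose the formula is unsatisfiable. Given Z, let f_b(y) be the indicator of (b,y) ∈ Z, and put

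g_a(x) = E_{b,y,z}[ f_b(y) f_b(y·z·(x∘π_{ab})) ],

where b is a uniform neighbor of a. For I ⊆ Σ_ℬ, let π_{ab}^{odd}(I) be the set of labels with an odd number of preimages in I. The Fourier coefficients of g_a are

ĝ_a(J) = E_b Σ_{I : π_{ab}^{odd}(I) = J} f̂_b(I)² (1−2η)^{|I|}.

They are nonnegative, and by Parseval's identity they sum to at most 1. Let J_a be a nonempty set that maximizes ĝ_a(J) among nonempty sets. Then

φ(Z) = E_{a,x}[g_a(x)g_a(−x)] = E_a Σ_J (−1)^{|J|} ĝ_a(J)² ≥ E_a ĝ_a(∅)² − E_a ĝ_a(J_a).

We have ĝ_a(∅) ≥ E_b f̂_b(∅)². So biregularity and Jensen's inequality give E_a ĝ_a(∅)² ≥ μ(Z)⁴.

To bound the other term, label a with any element of J_a. Label b by choosing I with probability f̂_b(I)² and then a uniform element of I. Use an arbitrary label if I is empty or no set is chosen. If π_{ab}^{odd}(I) = J_a, then I contains a preimage of the label of a. So ab is satisfied with conditional probability at least

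1/|I| ≥ 2η(1−2η)^{|I|}.

Hence σ ≥ 2η E_a ĝ_a(J_a). This gives φ(Z) ≥ μ(Z)⁴ − η. ∎

### 6.2 The graph

Fix an integer k ≥ 2, and put L = k⁴ and η = 1/(4kL). Let Γ be the system from Lemma 9, with N points and M tests. We construct rooted simple unweighted graphs G_0,…,G_k and multiples T_0,…,T_k of N.

Let G_0 be a single vertex and T_0 = N. For i ≥ 1, construct G_i as follows.

1. Take T_{i−1}/N disjoint copies of Γ. This system has T_{i−1} points and M_i = MT_{i−1}/N tests. Form its frame of depth L. The root of this frame is the root of G_i.
2. At each node g of level j, add a set B_g of L·M_i^{L−1−j} new vertices, completely joined to Ω_g. Call these edges *main edges*. The graph built so far is the *skeleton*.
3. Identify each vertex of each B_g with the root of a new copy of G_{i−1}.

Every level has the same number of main edges. Let

T_i = L² M_i^{L−1} T_{i−1}

be their total number in the skeleton. Each vertex of a set B_g meets T_{i−1} of them, so there are T_i/T_{i−1} attached copies of G_{i−1}.

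Charge to each node the edges from its hub to its own points and to its parent's points. There are at most T_{i−1} + 4 ≤ 5T_{i−1} of these, whereas the node has at least LT_{i−1} main edges. So the frame has at most 5T_i/L ≤ T_i/k edges.

**Satisfiable formulas.** We construct a connected set in G_i that contains the root and cuts at least y_iT_i edges, starting with y_0 = 0.

Apply Lemma 7(a) to the union of the copies of the set Z from Lemma 9. At least a 1 − 1/(2k) fraction of every level is active. At each active node g, add all of B_g, and use the recursive solution in each copy attached to B_g. The resulting set is connected and cuts half of the main edges at each active node. So we may take

y_i = (1 − 1/(2k))(1/2 + y_{i−1}).

Then y_k ≥ (k/2)(1 − 1/(2k))^k ≥ k/4, and hence

OPT(G_k) ≥ kT_k/4.  (5)

**Unsatisfiable formulas.** Let z_iT_i be the largest cut of a connected set in G_i containing the root, so z_0 = 0. Let S be such a set.

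If S meets B_g, then h_g ∈ S. A path in S through B_g can therefore be rerouted through h_g, so the part of S in the frame is connected. The part of S in an attached copy is either empty, or connected and contains the root of that copy. We divide the cut edges into three groups.

- There are at most T_i/k frame edges.
- By Lemma 7(b), the cut main edges of the skeleton whose end in B_g lies in S number at most ψ(1/L)T_i. This is at most 2T_i/k.
- Every other cut edge is charged to a vertex b of some B_g. If b ∉ S, then at most T_{i−1} main edges at b are cut, and its attached copy contributes nothing. If b ∈ S, its attached copy contributes at most z_{i−1}T_{i−1}. The total is at most max(1, z_{i−1})T_i.

Thus z_i ≤ 3/k + max(1, z_{i−1}), which gives z_k ≤ 4.

Each vertex of G_k lies in at most two skeletons, and each skeleton has at most 2T_k edges. So the maximum degree is at most 4T_k. By Lemma 8,

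OPT(G_k) ≤ 8T_k.  (6)

**Size.** We have log T_i ≤ L(log T_{i−1} + log M + 2). By induction,

log T_k ≤ (2L)^k (log(NM) + 2) = k^{O(k)} log m.

Also by induction, G_k has at most 2kT_k edges. It can therefore be built in time m^{k^{O(k)}}.

By (5) and (6), any approximation ratio below k/32 decides satisfiability. For constant k the reduction is polynomial, which proves the first statement of Theorem 2.

For the second, take k = ⌊c_0 log log m / log log log m⌋. For a sufficiently small constant c_0 > 0 and large m, the graph has n ≤ m^{log m} vertices. Then log log n ≤ 2 log log m, so k = Ω(log log n / log log log n). An approximation as in the theorem, with c small enough, would decide 3SAT in time m^{O(log m)}. ∎

## 7. Weighted hardness: proof of Theorem 4

Fix a small ε > 0. We use the following consequence of the PCP of Samorodnitsky and Trevisan [12], which has arbitrarily small amortized free-bit complexity.

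> There are positive integers q,f,h with f+1 ≤ εh such that 3SAT has a nonadaptive polynomial-time verifier with the following properties. It uses O(log m) random bits and reads at most q proof bits. For each random string, it accepts at most 2^f answer patterns. A satisfiable formula has a proof accepted with probability at least 1/2. For an unsatisfiable formula, every proof is accepted with probability at most 2^{−h}.

Run the verifier s = ⌈(log log m)/ε⌉ times independently, accepting if all runs accept. Let R be the number of random strings of this repeated verifier, and put Q = qs.

### 7.1 The test system

We use the conflict graph of Feige et al. [13], with edge multiplicities. A point is a random string together with an accepting assignment to the positions it queries. There are N ≤ 2^{fs}R points.

For each proof position i, let P_i^0 and P_i^1 be the sets of points assigning it 0 and 1, respectively. Put n_i = |P_i^0| + |P_i^1|, and ignore positions with n_i = 0. Then n_i ≤ N and Σ_i n_i ≤ QN.

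For each i, list every pair with one point in P_i^0 and one in P_i^1 as a test, with multiplicity ⌈N/n_i⌉. If there are no tests, the maximum acceptance probability is N/R and we decide the formula directly. Otherwise

1 ≤ M ≤ Σ_i (n_i²/4)(2N/n_i) ≤ QN².

Put θ = R/N ≥ 2^{−fs}. If the formula is satisfiable, the points agreeing with a good proof form a set Z with φ(Z) = 0 and μ(Z) ≥ 2^{−s}θ.

Suppose the formula is unsatisfiable. Given Z, put b_i = min(|Z∩P_i^0|, |Z∩P_i^1|). By Cauchy–Schwarz,

Mφ(Z) ≥ N Σ_i b_i²/n_i ≥ (Σ_i b_i)²/Q.

Hence Σ_i b_i ≤ QN√φ(Z). For each i, delete from Z the smaller of the two sets Z∩P_i^0 and Z∩P_i^1. The remaining points all agree with a single proof, so there are at most 2^{−hs}R of them. The system is therefore ψ-sound for

ψ(y) = 2^{−hs}θ + Q√y.

### 7.2 The graph

Take the frame of depth L = 2^{2hs}. At a node g of level j, give each edge between h_g and Ω_g weight 1/(NM^j). Give all other edges weight 0. A connected set S containing the root has cut(S) = L·score(S), and every weighted degree is at most 1. Lemmas 7 and 8 give:

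- OPT ≥ 2^{−s}θL if the formula is satisfiable;
- OPT ≤ 2^{−hs}θL + Q√L + 1 otherwise.

Since Q = O(log L), for large m the ratio of the second bound to the first is at most

(Q+2)·2^{(f+1)s}/√L ≤ (Q+2)·L^{−1/2+ε/2} ≤ L^{−1/2+ε}.

We have L = polylog m and log m ≤ L^{ε/2}. Both N and M are at most m^{O(s)}. So, for large m, the number n of vertices satisfies

log n = O(Ls log m) ≤ L^{1+ε}.

The reduction thus runs in quasi-polynomial time, and its gap is at least

(log n)^{(1/2−ε)/(1+ε)} > (log n)^{1/2−2ε}.

Since ε is arbitrary, this proves the theorem for CMC.

Finally, a ρ-approximation for Max Leaf Tree, applied to the weighted degrees, gives a 4ρ-approximation for CMC. If the returned tree has an internal vertex, use it as the root in Lemma 1. Otherwise, take the heaviest vertex of the tree as S. So the same hardness holds for Max Leaf Tree. ∎
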